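\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Prob{{\mathbb P}}
\newcommand\U{{\mathcal U}}
\newcommand\D{{\mathcal D}}
\newcommand\X{{\mathcal X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\spec{spec}
\DeclareMathOperator\wind{wind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Coburn's Lemma for Random Operators of Arbitrary Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\sc Abstract.} Chandler-Wilde and Lindner proved that a tridiagonal stochastic Toeplitz operator which is Fredholm is injective or surjective. We remove both the restriction to three diagonals and the Fredholm assumption. For a semi-infinite band matrix with independent entries and an arbitrary law on each diagonal, we show that almost surely the kernel or the cokernel is trivial, unless the matrix or its transpose has a finitely supported null vector. This exception can occur, but it is absent when the outermost diagonals do not vanish. A second version allows dependence within rows, or infinitely many diagonals, and contains Coburn's original lemma. We also find the optimal statement that holds for every realisation. With $l$ subdiagonals and $m$ superdiagonals, the smaller defect number of a Fredholm realisation is at most $\min(l,m,\lfloor\max(l,m)/2\rfloor)$, provided all bi-infinite realisations are invertible, and this bound is attained for all $l$ and $m$. In particular the deterministic Coburn lemma fails for four diagonals, where the spectrum need not even be almost surely constant. Finally we describe the spectrum up to isolated eigenvalues, and prove that the finite section method converges almost surely outside a boundary layer of logarithmic width.
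\end{quote}

\section{Introduction and Main Results}

The objects of this paper are the bi- and semi-infinite band matrices
\begin{equation}\label{eq:A}
A=(a_{ij})_{i,j\in\Z}\quad\text{and}\quad A_+=(a_{ij})_{i,j\in\N},
\qquad a_{ij}=0\ \text{ unless }\ -m\le i-j\le l,
\end{equation}
where $l,m\ge0$ and $w:=\max(l,m)\ge1$. If the entries are independent complex random variables and the law $\mu_{i-j}$ of $a_{ij}$ depends only on $i-j$, then $A$ is a {\sl stochastic Laurent matrix} and $A_+$ a {\sl stochastic Toeplitz matrix} \cite{TCE}.

Coburn's lemma \cite{Coburn} states that a nonzero Toeplitz operator is injective or has dense range. It is the reason why the spectrum of such an operator can be read off from the essential spectrum and the index. Chandler-Wilde and Lindner \cite[Theorem 2.2]{CWL} found a stochastic counterpart for $l=m=1$, under a Fredholm assumption. Our aim is to determine what is true for all $l$ and $m$, and without that assumption.

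\medskip
{\bf Related work.} The closest earlier work is \cite{CWL}, which builds on \cite{LR}. Its Coburn lemma holds for every realisation. It implies that all pseudoergodic tridiagonal $A_+$ over given sets have the same spectrum, and that the finite section method applies to each invertible one. We know of no earlier extension to wider bands. Hagger \cite{Hagger} showed that another tridiagonal result, his formula for the numerical range, fails for five diagonals. For disordered chains the index has been related to Lyapunov exponents by Graf and Shapiro \cite{GS}; see also \cite{SunHu}. The index gives only the difference of the two defect numbers, and a Coburn lemma is what determines each of them; this point is stressed in \cite{MS}.

\medskip
{\bf Matrices and defect numbers.} Intervals $[i,j]$ of indices are intervals in $\Z$. We write $B[I,J]$ for the submatrix of $B$ with rows in $I$ and columns in $J$, and $A_n:=(a_{ij})_{i,j=1}^n$. For a symbol $a(t)=\sum_ka_kt^k$, the Laurent and Toeplitz matrices $(a_{i-j})$ are denoted by $L(a)$ and $T(a)$. Fix $p,q\in[1,\infty]$ with $1/p+1/q=1$, and let $c_{00}$ be the space of finitely supported sequences on $\N$. A band matrix, bounded or not, acts on all sequences, so we may put
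\begin{align*}
\alpha(A_+)&:=\dim\{x\in\ell^p(\N):A_+x=0\},&
\alpha_0(A_+)&:=\dim\{x\in c_{00}:A_+x=0\},\\
\beta(A_+)&:=\dim\{y\in\ell^q(\N):A_+^\top y=0\},&
\beta_0(A_+)&:=\dim\{y\in c_{00}:A_+^\top y=0\}.
\end{align*}
Further, $\beta_*(A_+)$ is the codimension of $c_{00}\cap A_+\ell^p(\N)$ in $c_{00}$. So $\beta_*=0$ means that $A_+x=b$ has a solution in $\ell^p$ for every finitely supported $b$. We will see that $\beta_0\le\beta\le\beta_*$ almost surely. For a Fredholm operator, $\beta=\beta_*$ is the codimension of the range. Probability spaces are taken complete. Conditions such as $\alpha(A_+)\ge r$ describe projections of Borel sets and are therefore measurable.

\medskip
{\bf Pseudoergodic operators.} Given nonempty compact sets $U_{-m},\dots,U_l\subset\C$, collectively denoted by $\U$, let $M(\U)$ and $M_+(\U)$ be the sets of matrices \eqref{eq:A} with $a_{ij}\in U_{i-j}$ throughout the band. As in \cite{CWL}, $\U$ is {\sl compatible} if every $B\in M(\U)$ is invertible. A matrix in $M_+(\U)$ is {\sl pseudoergodic} \cite{Davies} if every finite square matrix over $\U$ occurs along its diagonal, up to arbitrarily small errors. A stochastic Toeplitz matrix whose laws $\mu_k$ have supports $U_k$ is almost surely pseudoergodic.

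We use three standard facts about bounded band matrices.
\begin{itemize}
\item[(F1)] Invertibility, the Fredholm property and the index do not depend on $p$ \cite{LiWiener}.
\item[(F2)] The essential spectrum of a pseudoergodic $A_+\in M_+(\U)$ is $\Sigma:=\bigcup_{B\in M(\U)}\spec B$ \cite{Davies,LiBook,RRS}.
\item[(F3)] Let $L(a)\in M(\U)$ and $\lambda\notin\Sigma$. Then $B_+-\lambda I$ is Fredholm with index $-\wind(a,\lambda)$ for every $B_+\in M_+(\U)$.
\end{itemize}
For (F3), extend $B_+$ to $B\in M(\U)$ by the entries of $L(a)$. Up to finite rank, the invertible operator $B-\lambda I$ is the direct sum of its two halves. So $B_+-\lambda I$ is Fredholm with an index independent of $B_+$, and for $B_+=T(a)$ the formula is classical \cite{BS}.

\medskip
{\bf Main results.} Section \ref{sec:sure} concerns statements valid for all matrices in $M_+(\U)$. For compatible $\U$ we prove
\[
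\alpha+\beta\le\max(l,m),\qquad
\min(\alpha,\beta)\le\min\big(l,m,\lfloor\max(l,m)/2\rfloor\big),
\]
and show that the second bound is attained for every $(l,m)$. The case $l=m=1$ is the theorem of \cite{CWL}, and the conclusion $\min(\alpha,\beta)=0$ holds in general exactly when $lm\le1$.

Our main result, Theorem \ref{thm:main}, shows that Coburn's lemma nevertheless survives with probability one. For every banded stochastic Toeplitz matrix, with no assumption on the laws, almost surely
\[
\alpha_0=\beta_0=0\quad\Longrightarrow\quad\alpha=0\ \text{ or }\ \beta=0.
\]
If the nonzero diagonals do not lie in a proper arithmetic progression, there is even an exact formula: for a non-random integer $\kappa$, almost surely
\[
\alpha=\max(\alpha_0,\beta_0+\kappa),\qquad \beta_*=\max(\beta_0,\alpha_0-\kappa).
\]
Finitely supported null vectors cannot be left out of these statements (Example \ref{ex:finite}). Theorem \ref{thm:rows} treats dependent entries within a row, and also matrices with infinitely many diagonals, each constant or with an atomless law. We do not settle the case of infinitely many diagonals with arbitrary laws.

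In Section \ref{sec:FSM} we deduce that $\spec A_+$ is almost surely $\Sigma\cup\spec T(a)$ together with isolated eigenvalues. These eigenvalues can be present, and random, as soon as there are four diagonals. The finite sections can then be unstable. We show, for outer diagonals bounded away from zero, that their inverses still grow at most polynomially and that the error decays exponentially with the distance from the cut-off.

\medskip
{\bf Main techniques.} The upper bound in Section \ref{sec:sure} extends the glueing argument of \cite{CWL}. The proof of Theorem \ref{thm:main} is of a different kind. Resampling a distant window is unlikely to change $\alpha$, so the entries in that window behave like indeterminates. A rank argument, in the spirit of Murota's K\"onig--Egerv\'ary theorem for mixed matrices \cite{Murota}, then forces the kernel or the cokernel to vanish on an interval. For Theorem \ref{thm:rows} we compare the kernels of all corners of $A$, as one does for the Bruhat decomposition (cf.\ \cite{LS}). There, and in Section \ref{sec:FSM}, we also use variants of known facts on stationary measures \cite{Furstenberg,AG}, for which we include proofs.

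\section{Defect Numbers of Band Operators over Compatible Sets}\label{sec:sure}

\begin{theorem}\label{thm:sure}
{\bf a)} If $\U$ is compatible, then every $B_+\in M_+(\U)$ is Fredholm with
\[
\alpha(B_+)\le m,\qquad\beta(B_+)\le l,\qquad\alpha(B_+)+\beta(B_+)\le w.
\]
Hence $\min(\alpha(B_+),\beta(B_+))\le d:=\min(l,m,\lfloor w/2\rfloor)$.

{\bf b)} For all $l,m$ there are a compatible $\U$ and $B_+\in M_+(\U)$ with $\alpha(B_+)=\beta(B_+)=d$.
\end{theorem}

Part b) rests on the following example.

\begin{example}\label{ex:four}{\bf -- Four diagonals.}
Let $U_{-1}=\{-5\}$, $U_0=\{0,50\}$, $U_1=\{5\}$ and $U_2=\{1\}$. The symbol $b(t)=-5t^{-1}+25+5t+t^2$ satisfies
\[
|b(e^{{\rm i}\theta})|^2=676+20\sin\theta\sin2\theta\ \ge\ 656\ >\ 25.6^2 .
\]
For $C\in M(\U)$ and $|\lambda|\le0.6$ we have $\|C-\lambda I-L(b)\|_2\le25.6$. So all these $C-\lambda I$ are invertible, with uniformly bounded inverses. The index in (F3) is zero, because the matrix with constant main diagonal $50-\lambda$ is diagonally dominant. Now let
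\begin{equation}\label{eq:B}
B_+=\begin{pmatrix}
0&-5\\ 5&50&-5\\ 1&5&50&-5\\ &1&5&50&\ddots\\ &&\ddots&\ddots&\ddots
\end{pmatrix},\qquad y=(10^{-i})_{i\in\N}.
\end{equation}
Since $0+0.5+0.01=-50+50+0.5+0.01=0.51$, we have $B_+^\top y=0.51\,y$. Thus $B_+-0.51I$ is Fredholm with $\alpha=\beta\ge1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sure}]
a) $B_+=(b_{ij})$ is Fredholm by (F3). Choose $C=(c_{ij})\in M(\U)$ with
\[
c_{ij}=b_{ij}\quad(i,j\ge1),\qquad c_{ij}=b_{1-w-j,\,1-w-i}\quad(i,j\le-w).
\]
Given $x\in\ell^p$ and $y\in\ell^q$ with $B_+x=0$ and $B_+^\top y=0$, define $z\in\ell^\infty(\Z)$ by $z_j=x_j$ for $j\ge1$, $z_j=y_{1-w-j}$ for $j\le-w$, and $z_j=0$ otherwise. Then $(Cz)_i=(B_+x)_i=0$ for $i\ge1$, and $(Cz)_i=(B_+^\top y)_{1-w-i}=0$ for $i\le-w$. As $C$ is injective on $\ell^\infty(\Z)$, the linear map $(x,y)\mapsto Cz$ is an injection into $\C^{[1-w,0]}$. This gives $\alpha+\beta\le w$. If $y=0$ then $Cz$ is supported in $[1-m,0]$, and if $x=0$ then it is supported in $[1-w,l-w]$. This gives $\alpha\le m$ and $\beta\le l$.

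b) For $d=0$ take the identity. Otherwise we may assume, by transposition, that $l\ge m$, so that $l\ge2d$ and $m\ge d$. Put $U_{-d}=\{-5\}$, $U_0=\{-0.51,\,49.49\}$, $U_d=\{5\}$, $U_{2d}=\{1\}$, and $U_k=\{0\}$ for all other $k$. Every matrix over $\U$ splits, along the residue classes modulo $d$, into $d$ matrices from Example \ref{ex:four} with $\lambda=0.51$. So $\U$ is compatible. Interlacing $d$ copies of $B_+-0.51I$ gives $\alpha=\beta\ge d$, and equality holds by a).
\end{proof}

\begin{corollary}
The statement ``for every compatible $\U$, every $B_+\in M_+(\U)$ is injective or surjective'' is true if and only if $lm\le1$.
\end{corollary}

Restricting to pseudoergodic $B_+$ does not help, as Example \ref{ex:spec} will show.

\section{The Almost Sure Coburn Lemma}\label{sec:as}

\subsection{Independent entries with arbitrary laws}

In this subsection $A$ is a stochastic Laurent matrix of the form \eqref{eq:A}, and the $\mu_k$ are arbitrary probability measures on $\C$. Let $\D\subset[-w,w]$ be the set of $k$ for which $\mu_k$ is not the point mass at $0$. All defect numbers refer to $A_+$.

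\begin{theorem}\label{thm:main}
{\bf a)} Almost surely the following holds: if $\alpha_0=\beta_0=0$, then $\alpha=0$ or $\beta=\beta_*=0$.

{\bf b)} If $\gcd(\D-\D)=1$, then there is a non-random $\kappa\in\Z$ such that, almost surely,
\begin{equation}\label{eq:formula}
\alpha=\max(\alpha_0,\beta_0+\kappa),\qquad\beta_*=\max(\beta_0,\alpha_0-\kappa).
\end{equation}
In particular, almost surely $\alpha=\alpha_0$ or $\beta=\beta_*=\beta_0$.
\end{theorem}

To prepare the proof, regard $A_+$ as a linear map
\begin{equation}\label{eq:map}
A_+:\ \X:=\{x\in\ell^p(\N):A_+x\in c_{00}\}\ \longrightarrow\ c_{00}.
\end{equation}
Let $K$ be its kernel, and let $Y:=\{y\in\C^\N:y^\top(A_+x)=0\text{ for all }x\in\X\}$ be the dual of its cokernel. Then $\dim K=\alpha$ and $\dim Y=\beta_*$, as elements of $\{0,1,\dots,\infty\}$. Since $c_{00}\subset\X$, every $y\in Y$ satisfies $A_+^\top y=0$.

Conversely, let $y\in\ell^q$ with $A_+^\top y=0$, and let $x\in\X$. For all large $n$,
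\[
y^\top(A_+x)=\sum_{i\le n<j}y_ia_{ij}x_j-\sum_{j\le n<i}y_ia_{ij}x_j .
\]
By the Borel--Cantelli lemma there is almost surely a sequence $n\to\infty$ along which the entries of $A$ in these sums stay bounded. Both $x$ and $y$ are bounded and one of them tends to zero. Hence $y\in Y$, and $\beta_0\le\beta\le\beta_*$ almost surely.

We also record a consequence of the band structure, which holds equally for $A_+^\top$:
\begin{equation}\label{eq:cut}
A_+x=0\ \text{ and }\ x|_{[n+1,n+2w]}=0\quad\Longrightarrow\quad A_+(x_1,\dots,x_n,0,0,\dots)^\top=0 .
\end{equation}

\begin{lemma}\label{lem:index}
Either $\alpha_0=\beta_0=\infty$ almost surely, or there is $\kappa\in\Z$ such that almost surely $\alpha,\beta_*\le3w$ and $\alpha-\beta_*=\kappa$.
\end{lemma}

\begin{proof}
Suppose that with positive probability $A$ has a nonzero finitely supported null vector. Then, for some $L$, its columns $1,\dots,L$ are linearly dependent with positive probability. Disjoint groups of columns are stochastically independent, so $\dim\ker A_n=\dim\ker A_n^\top\to\infty$ almost surely. A null vector of $A_n$ or $A_n^\top$ whose last $w$ entries vanish extends by zero to a null vector of $A_+$ or $A_+^\top$, respectively. So $\alpha_0=\beta_0=\infty$. The same argument applies with $A^\top$ in place of $A$.

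In the remaining case, almost surely neither $A$ nor $A^\top$ has such a null vector. Suppose $A_+x=0$ had $3w+1$ linearly independent solutions in $\C^\N$. They would be independent on some $[1,n]$, and a nontrivial combination would vanish on $[1,w]\cup[n+1,n+2w]$. Cutting it as in \eqref{eq:cut} would give a nonzero finitely supported null vector of $A$. Hence $\alpha\le3w$, and likewise $\beta_*\le3w$. A change of finitely many entries leaves $\X$ unchanged and perturbs \eqref{eq:map} by a map of finite rank, so it preserves the algebraic index $\alpha-\beta_*$. By Kolmogorov's zero-one law this index is almost surely constant.
\end{proof}

The next lemma is deterministic. Let $B=(b_{ij})_{i,j\in\N}$ satisfy $b_{ij}=0$ for $|i-j|>w$, and define $K(B)$ and $Y(B)$ as above. Let $|k|\le w$, $n\ge w$ and $L>2w$, and put
\[
J:=[n+1,n+L],\quad J^\circ:=[n+w+1,n+L-w],\quad
B(v):=B+\sum_{j\in J}v_je_{j+k}e_j^\top\quad(v\in\C^J),
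\]
where the $e_j$ are the unit vectors.

\begin{lemma}\label{lem:window}
Suppose that $\alpha(B)<\infty$.

{\bf a)} The minimum of $\alpha(B(v))$ over $\C^J$ is attained on every product $\prod_{j\in J}T_j$ of sets $T_j\subset\C$ with at least two elements each.

{\bf b)} If this minimum is attained at $v=0$, then there is a set $S\subset J$ such that
\begin{itemize}
\item[(i)] every $x\in K(B)$ vanishes on $J\setminus S$;
\item[(ii)] every $y\in Y(B)$ vanishes on $S+k$;
\item[(iii)] the matrix $B[J^\circ\setminus(S+k),\,S]$ has rank at most $2w$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The space $Z$ of all $z\in\ell^p(\N)$ with $Bz$ supported in $J+k$ is finite-dimensional, and it contains $K(B(v))$ for all $v$. In a matrix of $B(v):Z\to\C^{J+k}$, the variable $v_j$ occurs only in row $j+k$, and affinely. So all minors have degree at most one in each variable. A nonzero polynomial of this kind cannot vanish on all of $\prod T_j$.

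b) Write $\alpha=\alpha(B)$. Let $r$ be the maximal rank of $B(v)|_Z$, and let $\Omega\ni0$ be the Zariski open set on which it is attained. For $j\in J$ let $\Omega_j$ be the set of $v\in\Omega$ for which some $x\in K(B(v))$ has $x_j\ne0$. This condition says that $z\mapsto(B(v)z,z_j)$ has rank $r+1$ on $Z$, so $\Omega_j$ is Zariski open too. Put
\[
S:=\{j\in J:\Omega_j\ne\varnothing\},\qquad
Z_S:=\{z\in Z:\ z|_{J\setminus S}=0,\ Bz\in\C^{S+k}\}.
\]
Every $B(v)$ maps $Z_S$ into $\C^{S+k}$, and $K(B(v))\subset Z_S$ for $v\in\Omega$. Taking $v=0$ gives (i).

Finitely many nonempty Zariski open sets have a common point. Fix $v\in\Omega$ lying in all $\Omega_j$ with $j\in S$. For $j\in S$ and small $t\ne0$ we have $v+te_j\in\Omega_j$. So there is $x\in K(B(v+te_j))\subset Z_S$ with $x_j\ne0$, and then $B(v)x=-tx_je_{j+k}$. Thus $B(v):Z_S\to\C^{S+k}$ is onto, and
\[
\dim Z_S=|S|+\alpha .
\]
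The kernel of $B:Z_S\to\C^{S+k}$ also has dimension $\alpha$, so this map is onto as well. This proves (ii).

If $z\in Z_S$ vanishes on $S$, then it vanishes on $J$. So $Bz$ is supported in $(J+k)\setminus J^\circ$, a set of $2w$ points, and such $z$ form a space of dimension at most $\alpha+2w$. The restrictions $z|_S$ of all $z\in Z_S$ therefore form a space of dimension at least $|S|-2w$. The matrix in (iii) annihilates this space, because $0=(Bz)_i=\sum_{j\in S}b_{ij}z_j$ for $i\in J^\circ\setminus(S+k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first case of Lemma \ref{lem:index} both parts are trivial, so assume the second.

b) We have $\alpha\ge\alpha_0$, $\beta_*\ge\beta_0$ and $\alpha-\beta_*=\kappa$. So it suffices to show that almost surely $K\subset c_{00}$ or $Y\subset c_{00}$.

Suppose first that all $\mu_k$ are point masses, so that $A$ is a nonzero Laurent matrix. Let $0\ne x\in K$, extended by zero to $\Z$. Then $Ax$ is supported in $[1-w,0]$, and it is nonzero, as the first nonzero entry of $x$ shows. For each $i\in\N$, some translate of $x$ to the right therefore has an image whose last nonzero entry is at $i$. Hence $K=\{0\}$ or $Y=\{0\}$.

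From now on fix $k\in\D$ such that $\mu_k$ is not a point mass, and let $\eps>0$.

{\bf Step 1: Choice of the window.} The finite sums of elements of $\D-k$ form a semigroup which generates $\Z$ as a group. So it contains two consecutive integers, hence arbitrarily long intervals, and in particular some $[h-2w,h+2w]$. Put $I:=[1,2w]$. Choose $R$ such that each point of $I$ is joined to each point of $I+h$ by a path in $[-R,R]$ with steps in $\D-k$.

Call $c\in\Z$ {\sl good} if $a_{j+s,j}\ne0$ whenever $s\in\D$ and $|j-c|\le R$. This event has a positive probability, the same for all $c$, and it depends only on the columns $[c-R,c+R]$. So we can fix $L$ such that, for every $n$, the following has probability at least $1-\eps$: the window $J=[n+1,n+L]$ contains $2w+1$ disjoint intervals $[c-R-2w,c+R+2w]$ with good centres $c$.

{\bf Step 2: Distant windows are generic.} For each $j\in J$, supplement $a_{j+k,j}$ by $r$ independent copies, and let $T_j$ be the set of these $r+1$ values. Fix $r$ so large that, with probability at least $1-\eps$, every $T_j$ has at least two elements. Each of the $(r+1)^L$ ways $\sigma$ of selecting one sample for every $j$ gives a matrix $A_+^\sigma$. It has the same law and the same first $n$ columns as $A_+$.

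Since $\alpha(A_+)$ is measurable and integer-valued, there are functions $f_n$ of the first $n$ columns with $\Prob(\alpha(A_+)\ne f_n)\to0$. Hence
\[
\Prob\big(\alpha(A_+^\sigma)\ne\alpha(A_+)\text{ for some }\sigma\big)
\le2(r+1)^L\,\Prob(\alpha(A_+)\ne f_n)\le\eps
\]
for large $n$. By Lemma \ref{lem:window} a), the hypothesis of Lemma \ref{lem:window} b) then holds for $B=A_+$ with probability at least $1-2\eps$.

{\bf Step 3: One of $K$ and $Y$ vanishes on an interval.} Suppose that the events of Steps 1 and 2 both occur, and take $S$ from Lemma \ref{lem:window}. We claim that one of the $2w+1$ good centres $c$ satisfies
\begin{equation}\label{eq:closed}
j\in S,\quad|j-c|\le R,\quad s\in\D\quad\Longrightarrow\quad j+s-k\in S .
\end{equation}
Otherwise each centre would supply a nonzero entry $a_{j+s,j}$ of the matrix in (iii). A row and a column belonging to different centres are more than $w$ apart. These entries would thus form a nonsingular diagonal submatrix of order $2w+1$, which contradicts (iii).

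Take $c$ as in \eqref{eq:closed}. If $S$ does not meet $c+I$, then all of $K$ vanishes on $c+I$, by (i). If it does, then following the paths of Step 1 gives $c+h+I\subset S$. In that case all of $Y$ vanishes on $c+h+k+I$, by (ii). Both intervals lie in $J$.

{\bf Step 4: Conclusion.} Let $F_n$ be the event that all of $K$, or all of $Y$, vanishes on some interval of length $2w$ to the right of $n$. These events decrease, and $\Prob(F_n)\ge1-3\eps$ for large $n$. As $\eps$ is arbitrary, almost surely all $F_n$ occur. Then one of the two spaces, say $K$, vanishes on arbitrarily distant intervals of length $2w$. By \eqref{eq:cut}, each $x\in K$ is a pointwise limit of elements of $K\cap c_{00}$. This space is finite-dimensional, so its elements are supported in one finite interval, and $x\in c_{00}$. The argument for $Y$ is the same.

\smallskip
a) If $\D$ has at most one element, then $\alpha_0=0$ means that $A_+$ has no zero column, and so $\alpha=0$. Otherwise let $d:=\gcd(\D-\D)$ and $\D\subset k_0+d\Z$ with $0\le k_0<d$. Columns congruent to $r$ modulo $d$ meet only rows congruent to $r+k_0$. So $A_+$ is, after separate permutations of rows and columns, a direct sum of $d$ stochastic Toeplitz matrices. In each summand, either every entry $(i,j)$ has law $\mu_{k_0+d(i-j)}$, or every entry $(i,j)$ has law $\mu_{k_0+d(i-j-1)}$. Part b) applies to both types.

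Deleting the first row turns the second type into the first, and raises the index of \eqref{eq:map} by one. Hence the indices $\kappa_1,\dots,\kappa_d$ of the summands differ by at most one, and no two have opposite signs. If $\alpha_0=\beta_0=0$, then \eqref{eq:formula} gives $\alpha=\sum_r\max(0,\kappa_r)$ and $\beta_*=\sum_r\max(0,-\kappa_r)$. One of these sums is zero.
\end{proof}

\begin{corollary}\label{cor:coburn}
Suppose that neither $\mu_l$ nor $\mu_{-m}$ has an atom at $0$, or that $\mu_0$ has no atoms. Then almost surely $\alpha=0$ or $\beta=\beta_*=0$.
\end{corollary}

\begin{proof}
In the first case, if $x_j$ is the last nonzero entry of $x\in c_{00}$, then $(A_+x)_{j+l}\ne0$ and $(A_+^\top x)_{j+m}\ne0$. In the second case, $\det A_n$ is affine in $a_{nn}$ with slope $\det A_{n-1}$, so by induction all $A_n$ are almost surely invertible. Either way $\alpha_0=\beta_0=0$ almost surely.
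\end{proof}

\begin{example}\label{ex:finite}{\bf -- The exception occurs, even for compatible $\U$.}
The symbol
\[
a(t)=\frac{1-t^{-1}/4}{1-t/4}=-\frac14t^{-1}+\frac{15}{16}\sum_{k\ge0}4^{-k}t^k
\]
has modulus one and winding number zero on the unit circle. Let $x=(1,-\frac16,-\frac1{48},0,\dots)^\top$ be the coefficient sequence of $(1-t/4)(1+t/12)$. Then
\[
T(a)x=(\tfrac{47}{48},\tfrac1{12},0,\dots)^\top=Dx,\qquad
D:={\rm diag}(\tfrac{47}{48},-\tfrac12,0,0,\dots).
\]
Let $l=4$, $m=1$, and let $\mu_k$ be uniform on $U_k$, where
\[
U_0=a_0-\{\tfrac{47}{48},-\tfrac12,0\},\qquad
U_k=\{a_k\}\ \ (k=-1,1,2),\qquad U_k=\{a_k,0\}\ \ (k=3,4).
\]
Every $B\in M(\U)$ has $\|B-L(a)\|_2\le\frac{47}{48}+\sum_{k\ge3}a_k=\frac{47}{48}+\frac5{256}<1$. So $\U$ is compatible and the index is zero. With positive probability, the first three columns of $A_+$ agree with those of $T(a)-D$ in rows $1$ to $5$ and vanish below. Then $A_+x=0$, and so $\alpha=\beta\ge1$.
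\end{example}

\subsection{Dependent entries and infinitely many diagonals}

Now assume only that the rows $\rho_i:=(a_{i,i+k})_{k\in\Z}$, $i\in\Z$, are independent and identically distributed.

\begin{theorem}\label{thm:rows}
Suppose that one of the following holds.
\begin{itemize}
\item[(I)] $A$ has the form \eqref{eq:A}, and $a_{0,-l}\,a_{0,m}\ne0$ almost surely.
\item[(II)] $p=2$, the row $\rho_0$ is almost surely in $\ell^2(\Z)$ and not almost surely zero, and $\Prob(\rho_0^\top x=0)\in\{0,1\}$ for every $x\in\ell^2(\Z)$.
\end{itemize}
Then $\alpha(A_+)=0$ almost surely, or $\beta_*(A_+)=0$ almost surely.
\end{theorem}

No band structure is needed in (II). Its last condition holds if the entries are independent and each is constant or atomless, since $\rho_0^\top x$ is then constant or atomless. So (II) covers $T(a)$ plus an atomless i.i.d.\ potential, for every $a\in L^\infty$. For a non-random row it gives Coburn's lemma on $\ell^2(\N)$.

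In case (I) we use transfer matrices. Put $N:=l+m$ and $[x]_i:=(x_{i-l},\dots,x_{i+m-1})\in\C^N$. The equation $(Ax)_i=0$ reads $[x]_i=g_i[x]_{i+1}$, with an invertible matrix $g_i$ that depends only on $\rho_i$. Let $V_i\subset\C^N$ be the space of all $[x]_i$, where $x\in\ell^p(\Z)$ and $(Ax)_r=0$ for $r\ge i$. Then $V_i$ is a function of $\rho_i,\rho_{i+1},\dots$, and $V_i=g_iV_{i+1}$. By Kolmogorov's law, $\dim V_i$ is almost surely a constant $e$. Let $\xi_i\in\bigwedge^e\C^N$ be a unit Pl\"ucker vector of $V_i$; it is unique up to a phase.

The next lemma is a variant of Furstenberg's minimal subspace argument \cite{Furstenberg}; compare \cite{AG}.

\begin{lemma}\label{lem:01}
In case (I) there is a subspace $H\subset\bigwedge^e\C^N$ such that almost surely $\xi_1\in H$ and $g_1H=H$, while $\Prob(\xi_1\in H')=0$ for every subspace $H'\not\supset H$.
\end{lemma}

\begin{proof}
Put $\nu(H):=\Prob(\xi_1\in H)$, and choose $H$ of least dimension with $\nu(H)>0$. We have
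\[
\Prob(\xi_1\in H\mid\rho_1,\dots,\rho_n)=\nu(g_n^{-1}\cdots g_1^{-1}H),
\]
and by martingale convergence this tends to $1$ almost surely on $\{\xi_1\in H\}$. So there are subspaces $H'$ of the same dimension as $H$ with $\nu(H')$ arbitrarily close to $1$. Once $\nu(H')>1-\nu(H)$ we get $\nu(H\cap H')>0$, and so $H'=H$. Hence $\nu(H)=1$. Now any subspace $H'$ with $\nu(H')>0$ has $\nu(H\cap H')>0$ and therefore contains $H$. This applies almost surely to $H'=g_1^{-1}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
For $i,j\in\Z$ put
\begin{gather*}
K(i,j):=\{x\in\ell^p(\Z):\ x_r=0\text{ for }r<j,\ \ (Ax)_r=0\text{ for }r\ge i\},\\
\chi(i,j):=\dim K(i,j)/K(i,j+1),\qquad\zeta(i,j):=\dim K(i+1,j)/K(i,j).
\end{gather*}
These two numbers lie in $\{0,1\}$. We first show that each is almost surely constant.

In case (I), $\dim K(i,j)=\max(0,i-l-j)+\dim(V_i\cap F)$, where $F$ is the subspace on which the coordinates in a certain set $P$ vanish. The condition $\dim(V_i\cap F)\ge r$ says that the projection of $V_i$ onto $\C^P$ has rank at most $e-r$. Equivalently, all Pl\"ucker coordinates whose index set has more than $e-r$ elements in $P$ vanish. This is a linear condition on $\xi_i$, so it has probability $0$ or $1$ by Lemma \ref{lem:01}.

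In case (II), condition on all rows but row $n$, where $n\ge i$, and let $\varphi(x):=(Ax)_n$. By separability, $\varphi$ vanishes on a given subspace with probability $0$ or $1$. This deals with $\zeta(i,j)$ for $n=i$. In all other cases the event $\chi(i,j)=0$, or $\zeta(i,j)=0$, says that $\psi$ vanishes on $W\cap\ker\varphi$. Here $\psi(x)$ is $x_j$ or $(Ax)_i$, respectively, and $W$ is a subspace determined by the other rows. If $\psi|_W=0$, the event is certain. Otherwise it says that $\varphi$ vanishes on $W\cap\ker\psi$ but not on $W$. So its conditional probability is $0$ or $1$. Thus $\chi(i,j)$ and $\zeta(i,j)$ are almost surely unchanged when one row, and hence any finite set of rows, is resampled. Kolmogorov's law makes them constant.

By stationarity, in both cases, $\chi(i,j)=\chi_{i-j}$ and $\zeta(i,j)=\zeta_{i-j}$ almost surely, with non-random $\chi_s,\zeta_s$. Now $\zeta(i,j)=1$ means that there is an $x\in\ell^p$, supported in $[j,\infty)$, for which the last nonzero entry of $Ax$ is at $i$. This persists when $j$ is decreased, so $\zeta_s$ is nondecreasing in $s$.

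If $\zeta_0=1$, then $\zeta(i,1)=1$ for all $i\ge1$, and so $A_+\ell^p\supset c_{00}$.

If $\zeta_0=0$, then $\zeta(i,1)=0$ for all $i\le1$, and so $K(1,1)=K(i,1)$ for all $i\le 1$. Thus every null vector of $A_+$, extended by zero, is a null vector of $A$. In case (I) such a vector is zero, since a first nonzero entry $x_j$ would give $(Ax)_{j-m}\ne0$.

In case (II), suppose that such a vector is nonzero with positive probability. Then, for some $j$, with positive probability $\chi(i,j)=1$ for all $i$. So $\chi_s=1$ for all $s$. Computing $\dim K(i+1,j)/K(i,j+1)$ in two ways gives $\zeta_s+\chi_s=\chi_{s+1}+\zeta_{s-1}$, whence $\zeta_s=0$ for all $s$. Consequently $K(1,1)=K(i,1)$ for all $i\in\Z$. The orthogonal projection onto this space is then measurable with respect to the tail of the rows, and so it is non-random. Hence a fixed $x\ne0$, supported in $\N$, satisfies $Ax=0$ almost surely. As the rows have the same law, $\rho_0$ almost surely annihilates all translates of $x$. By the F.\ and M.\ Riesz theorem the Fourier transform of $x$ is nonzero almost everywhere, so these translates span a dense subspace of $\ell^2(\Z)$. Thus $\rho_0=0$ almost surely, a contradiction.
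\end{proof}

\begin{remark}
In case (I), $\dim K(i,j)$ is a function of $s=i-j$ with nondecreasing increments $\zeta_s\in\{0,1\}$. It vanishes for $s\le-m$ and equals $e+s-l$ for $s\ge l$. Therefore $\alpha(A_+)=\max(0,e-l)$ almost surely. If $\log\|g_1^{\pm1}\|$ is integrable and no Lyapunov exponent of $g_n^{-1}\cdots g_1^{-1}$ is zero, then by Oseledets' theorem $e$ is the number of negative exponents. So that number determines the dimension of the kernel, and not just an index.
\end{remark}

\section{Spectra and the Finite Section Method}\label{sec:FSM}

We return to independent entries, and assume that each $\mu_k$ has compact support $U_k$ and that $l,m\ge1$. Fix any $L(a)\in M(\U)$ and put
\[
\Sigma_+:=\Sigma\cup\spec T(a).
\]
By (F2) and (F3), for pseudoergodic $A_+$ this is the set of $\lambda$ for which $A_+-\lambda I$ fails to be Fredholm of index zero. For $l=m=1$ it is shown in \cite{CWL} that $\spec A_+=\Sigma_+$.

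\subsection{The spectrum}

\begin{theorem}\label{thm:spec}
{\bf a)} The set $\Lambda$ of all $\lambda\notin\Sigma_+$ with $\Prob(\lambda\in\spec A_+)>0$ is at most countable. It is empty under either hypothesis of Corollary \ref{cor:coburn}.

{\bf b)} Almost surely, $\spec A_+$ is the union of $\Sigma_+$ and a set of eigenvalues without accumulation point outside $\Sigma_+$.
\end{theorem}

\begin{proof}
a) For $\lambda\notin\Sigma_+$ the index of $A_+-\lambda I$ is zero, so the second claim follows from Corollary \ref{cor:coburn}. If $\lambda\in\Lambda$ then, by Theorem \ref{thm:main} a), with positive probability $A_+$ or $A_+^\top$ has a finitely supported eigenvector for $\lambda$. So $\Prob(\lambda\in\spec A_n)>0$ for some $n$. Since $\sum_\lambda\Prob(\lambda\in\spec A_n)\le n$, only countably many $\lambda$ have this property.

b) Choose a point outside $\Lambda$ in each of the countably many components of $\C\setminus\Sigma_+$. Almost surely none of these points is in $\spec A_+$. Now apply the analytic Fredholm theorem on each component.
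\end{proof}

Two standard tools are needed from here on. The first is a Combes--Thomas estimate \cite{CT}. We give $M(\U)$ the compact topology of entrywise convergence.

\begin{lemma}\label{lem:green}
If $\U$ is compatible, then there are $C,\gamma>0$ with $|(B^{-1})_{ij}|\le Ce^{-\gamma|i-j|}$ for all $B\in M(\U)$, and each entry of $B^{-1}$ is continuous in $B$.
\end{lemma}

\begin{proof}
The inverses are uniformly bounded on $\ell^2$. Otherwise there are $B^{(n)}\in M(\U)$ and finitely supported unit vectors $x^{(n)}$ with $B^{(n)}x^{(n)}\to0$. Placing translates of the relevant columns side by side would give a non-invertible element of $M(\U)$.

Let $D={\rm diag}(e^{\gamma\min(|i-j|,r)})_{i\in\Z}$. Then $\|DBD^{-1}-B\|=O(\gamma)$ as $\gamma\to0$, uniformly in $B$, $j$ and $r$. For small $\gamma$ the operators $DB^{-1}D^{-1}$ are therefore uniformly bounded, which gives the decay. Continuity follows from $B^{-1}-\tilde B^{-1}=B^{-1}(\tilde B-B)\tilde B^{-1}$ by dominated convergence.
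\end{proof}

The second tool is the Schur complement. Let $G=B^{-1}$, let $I\subset\Z$ be finite and let $I'=\Z\setminus I$. Then $G[I,I]$ is invertible if and only if $B[I',I']$ is, and in that case
\begin{align}
G[I,I]^{-1}&=B[I,I]-B[I,I']\,B[I',I']^{-1}B[I',I],\label{eq:s1}\\
B[I',I']^{-1}&=G[I',I']-G[I',I]\,G[I,I]^{-1}G[I,I'].\label{eq:s2}
\end{align}
If $I$ is an interval of length $w$, then $B[I',I']$ is the direct sum of two half-line matrices.

\begin{example}\label{ex:spec}{\bf -- No almost sure spectrum.}
Take $\U$ and $B_+$ from Example \ref{ex:four}, and let $\mu_0$ be uniform on $\{0,50\}$. The disc $\Delta=\{|\lambda|<0.6\}$ is disjoint from $\Sigma_+$. Extend each $C_+\in M_+(\U)$ to $C\in M(\U)$ by $c_{ii}=50$ for $i\le0$, and put
\[
f_C(\lambda):=\det\big((C-\lambda I)^{-1}[\{-1,0\},\{-1,0\}]\big).
\]
These functions are holomorphic and uniformly bounded on $\Delta$. The left half-line matrix is diagonally dominant, so the zeros of $f_C$ are the points of $\Delta\cap\spec C_+$. We know that $f_B(0.51)=0$. On the other hand $f_B(-0.55)\ne0$, because
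\[
{\rm Re}\,\langle B_+x,x\rangle=50\sum_{j\ge2}|x_j|^2+{\rm Re}\sum_{j\ge1}x_j\overline{x_{j+2}}\ \ge\ -\tfrac12\|x\|_2^2 .
\]
By Lemma \ref{lem:green} and the theorems of Vitali and Hurwitz, there is an $n$ such that $f_C$ has a zero in $\Delta$ whenever the first $n$ diagonal entries of $C_+$ agree with those of $B_+$.

So $A_+$ has an eigenvalue in $\Delta$ with probability at least $2^{-n}$. Yet each fixed $\lambda\in\Delta$ is almost surely not in the spectrum, by Theorem \ref{thm:spec} a). Hence $\spec A_+$ is not almost surely constant. Moreover, there are pseudoergodic operators $A_+-\lambda I$ with four diagonals which are Fredholm but neither injective nor surjective.
\end{example}

\subsection{Finite sections}

The finite section method replaces $A_+x=b$ by $A_nx^{(n)}=(b_1,\dots,b_n)^\top$. We put $\|A_n^{-1}\|=\infty$ if $A_n$ is singular.

\begin{theorem}\label{thm:FSM}
Suppose that $0\notin\Sigma_+$ and $0\notin U_l\cup U_{-m}$. Then $A_+$ is almost surely invertible, and there are non-random $C,c>0$ with the following properties.

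{\bf a)} For all $t>0$ and $n\in\N$,
\[
\Prob(\|A_+^{-1}\|>t)\le Ct^{-c},\qquad\Prob(\|A_n^{-1}\|>t)\le C(t^{-c}+e^{-cn}).
\]

{\bf b)} Almost surely, for all large $n$, we have $\|A_n^{-1}\|\le n^C$ and, for every $b\in\ell^\infty(\N)$,
\[
|x^{(n)}_j-x_j|\ \le\ n^Ce^{-c(n-j)}\max_{n<i\le n+m}|x_i|,\qquad 1\le j\le n .
\]
\end{theorem}

In particular, if the last $\lceil C'\log n\rceil$ entries of $x^{(n)}$ are replaced by zero, with $C'$ large enough, then almost surely the result converges to $x$ in $\ell^p$ for every $b\in\ell^p$, $p<\infty$.

\begin{proof}
Invertibility is Theorem \ref{thm:spec} a). We are in case (I) of Theorem \ref{thm:rows} and keep its notation. We write $G=A^{-1}$, and the constants $C,c$ may change from line to line.

{\bf Step 1: $V_1$ is continuous in $A\in M(\U)$.} For $u\in\C^N$ let $h\in\C^\Z$ be the solution of $Ah=0$ with $[h]_1=u$. Split it as $h=h^++h^-$, with $h^+$ supported in $\N$ and $h^-$ in $\Z\setminus\N$. The vector $Eu:=Ah^+=-Ah^-$ is supported in $[1-m,l]$, linear in $u$ and continuous in $A$. The sequence $\tilde h:=GEu+h^-$ solves $A\tilde h=0$, and its restriction to $\N$ is in $\ell^p$. If $u\in V_1$, then $GEu=h^+$, so that
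\begin{equation}\label{eq:h}
\tilde h=h\qquad\text{and}\qquad\|h^+\|\le C\|u\| .
\end{equation}
Thus $u\mapsto[\tilde h]_1$ is a projection onto $V_1$, and it is continuous in $A$ by Lemma \ref{lem:green}. Its rank is locally constant and is unaffected by changes of finitely many rows. So it is constant on $M(\U)$. For $A=L(a)$ it is the number of zeros of $z^la(1/z)$ in the unit disc, which is $l-\wind(a,0)=l$.

{\bf Step 2: Reduction to a Pl\"ucker coordinate.} Let $\pi:V_1\to\C^l$ be the projection onto the first $l$ coordinates, and let $\phi_0$ be the corresponding Pl\"ucker coordinate. As $A_+$ is almost surely injective, $\pi$ is almost surely invertible. Its singular values are at most $1$ and have product $|\phi_0(\xi_1)|$. Given $b\in\ell^p(\N)$, extended by zero, choose $h$ as in Step 1 with $[h]_1\in V_1$ and $h=Gb$ on $[1-l,0]$. Then $A_+^{-1}b=(Gb-h)|_\N$, and \eqref{eq:h} gives
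\begin{equation}\label{eq:pl}
\|A_+^{-1}\|\le C/|\phi_0(\xi_1)| .
\end{equation}

{\bf Step 3: Small values are unlikely.} This is a simple instance of the H\"older regularity of stationary measures (cf.\ \cite{AG}). Take $H$ from Lemma \ref{lem:01}. By continuity, $\xi_1\in H$ for all $A\in M(\U)$. Put
\[
f(\eps):=\sup\{\Prob(|\phi(\xi_1)|\le\eps):\ \phi\in H^*,\ \|\phi\|=1\}.
\]
Then $f(\eps)\to0$ as $\eps\to0$. Otherwise compactness would give a unit $\phi\in H^*$ with $\Prob(\phi(\xi_1)=0)>0$, contrary to Lemma \ref{lem:01}. Fix $\eta>0$ with $f(2\eta)\le\frac12$. By uniform continuity, fix $r$ such that changing the rows after row $r$ changes $|\phi(\xi_1)|$ by at most $\eta$, for all unit $\phi$. Let $Q>1$ bound the condition number of $g:=g_1\cdots g_r$ on $\bigwedge^l\C^N$.

Let $\eps\le\eta$, let $\phi$ be a unit functional, and suppose that $|\phi(\xi_1)|\le\eps$. Then $(\rho_1,\dots,\rho_r)$ belongs to the set of initial rows all of whose continuations have $|\phi(\xi_1)|\le2\eta$. This set has probability at most $\frac12$. Moreover, since $gH=H$, the unit functional $\phi':=\phi\circ g/\|\phi\circ g\|$ on $H$ satisfies $|\phi'(\xi_{r+1})|\le Q\eps$. As $\xi_{r+1}$ is independent of the first $r$ rows, we get $f(\eps)\le\frac12f(Q\eps)$. Iteration gives $f(\eps)\le C\eps^c$. Since $\phi_0|_H\ne0$, the first bound in a) follows from \eqref{eq:pl}. By translation, and by the flip $i\mapsto-i$, it holds for the compression of $A$ to any right or left half-line.

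{\bf Step 4: Finite sections.} Let $I_0=[1-w,0]$, $I_1=[n+1,n+w]$, $I=I_0\cup I_1$ and
\[
\tau_n:=1+\|G[I_0,I_0]^{-1}\|+\|G[I_1,I_1]^{-1}\| .
\]
By \eqref{eq:s1} and Step 3, $\Prob(\tau_n>t)\le Ct^{-c}$. The off-diagonal blocks of $G[I,I]$ are $O(e^{-\gamma n})$. Suppose that $n$ is large and $\tau_n\le e^{\gamma n/2}$. Then a Neumann series shows that $G[I,I]$ is invertible, that the diagonal blocks of its inverse are $O(\tau_n)$, and that the off-diagonal blocks are $O(\tau_n^2e^{-\gamma n})$. As $A_n$ is a direct summand of $A[I',I']$, formula \eqref{eq:s2} and Lemma \ref{lem:green} give
\[
\|A_n^{-1}\|\le C\tau_n,\qquad
|(A_n^{-1})_{ji}|\le C\tau_n^2e^{-\gamma(n-j)}\quad(n-w<i\le n).
\]
The first estimate completes a). By the Borel--Cantelli lemma, almost surely $\tau_n\le n^C$ for all large $n$. Finally, the $i$th entry of $A_n(x^{(n)}-x|_{[1,n]})$ is $\sum_{s>n}a_{is}x_s$. It vanishes for $i\le n-m$ and involves only $x_{n+1},\dots,x_{n+m}$. So the second estimate gives b).
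\end{proof}

\begin{example}{\bf -- Polynomial growth occurs.}
Take $A$ from Example \ref{ex:spec}. Theorem \ref{thm:FSM} applies to $A-0.51I$. For $n=k^2$ and $r=\lfloor\log_2k\rfloor$, consider the event that $a_{nn}=0$ and $a_{jj}=50$ for $n-r\le j<n$. These events are independent and have probabilities at least $1/(2k)$, so almost surely infinitely many occur. On such an event let $x_j=10^{j-n}$ for $n-r\le j\le n$, and $x_j=0$ otherwise. The computation after \eqref{eq:B} shows that $\|(A_n-0.51I)x\|=O(10^{-r})=O(k^{-3})$. Hence almost surely $\|(A_n-0.51I)^{-1}\|\ge n$ for infinitely many $n$. So the uniform bound of \cite{CWL} for three diagonals has no counterpart for four, and a power of $n$ is needed in Theorem \ref{thm:FSM} b).
\end{example}

\end{document}
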